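\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\sloppy

\title{\bf L\'evy multipliers with a given supremum of the symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ba\~nuelos and Bogdan proved that the Fourier multipliers obtained by
modulating the jumps of a L\'evy process have norm at most $p^*-1$ on
$L^p(\Rd)$. We lower this bound to
$(\delta^{2/p^*}-\delta^2)/(1-\delta^{2/p^*})$ when the symbol is bounded by
$\delta<1$, and we lower the weak type $(1,1)$ constant from $2$ to
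$1+\delta$. The $L^p$ bound is optimal for all $p$ if $\delta^{-2}\geq4$ is a
prime power, and it is always within the factor $1.1$ of the optimum. If the
jumps may depend on the position, both constants are optimal for every
$\delta$.
\end{abstract}

\section{Introduction}
The second order Riesz transforms $R_jR_k$ are the Fourier multipliers on
$\Rd$ with symbols $-\xi_j\xi_k/|\xi|^2$. They are among the few singular
integrals for which best constants in $L^p$ are known. Throughout the paper
\[
1<p<\infty\,,\quad q=p/(p-1)\,,\quad p^*=\max(p,q)\,.
\]
Nazarov and Volberg \cite{NV} deduced from Burkholder's inequality for
martingale transforms \cite{Bu} that
\begin{equation}\label{eq:riesz}
\|(R_1^2-R_2^2)f\|_p\leq (p^*-1)\|f\|_p\,,
\end{equation}
and Geiss, Montgomery-Smith and Saksman \cite{GMS} showed that the constant
is optimal. Iwaniec's conjecture, that the Beurling--Ahlfors operator has the
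same norm, was recently confirmed in \cite{A}.

Ba\~nuelos and Bogdan \cite{BB} obtained (\ref{eq:riesz}) as a limiting case
of a large family of estimates. Let $V\neq0$ be a symmetric L\'evy measure on
$\Rd$, so that $V(\{0\})=0$ and $\int\min(|z|^2,1)V(dz)<\infty$. Let $\phi$
be an even complex function with $|\phi|\leq1$. Put
\[
\psi_\phi(\xi)=\int_\Rd(1-\cos\xi\cdot z)\phi(z)V(dz)\,,\qquad
\psi(\xi)=\int_\Rd(1-\cos\xi\cdot z)V(dz)\,.
\]
The zeros of $\psi$ form a proper closed subgroup of $\Rd$, hence a null set.
The {\it L\'evy multiplier} $\M$ is defined on $L^2(\Rd)$ by
\begin{equation}\label{eq:M}
\widehat{\M f}=M\hat f\,,\qquad M=\psi_\phi/\psi\,.
\end{equation}
The main theorem of \cite{BB} asserts that
\begin{equation}\label{eq:BB}
\|\M f\|_p\leq(p^*-1)\|f\|_p\,.
\end{equation}
A Gaussian part was added to the symbol in \cite{BBB}. For real $\phi$ with
values in a given interval, the best constant was identified in \cite{BO}
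with the corresponding constant for martingale transforms. At the endpoint
$p=1$, Ba\~nuelos, Hormozi and Volberg \cite[Theorem~1.4]{BHV} have just
proved that $\M$ is of weak type $(1,1)$ with constant $2$, which is optimal
for the whole class.

These constants depend only on the range of $\phi$. When $\phi$ oscillates,
cancellation in $\psi_\phi$ may make $\|M\|_\infty$ smaller than $1$, and one
would like to know how much is then gained in $L^p$. Interpolation gains
little for large $p^*$: if $\|M\|_\infty>0$ is fixed, the bound obtained from
(\ref{eq:BB}) and the Riesz--Thorin theorem is still asymptotic to $p^*$.

Our aim is to find how the bound really depends on $\|M\|_\infty$. Define
\begin{equation}\label{eq:C}
C_p(\delta)=\frac{\delta^{2/p^*}-\delta^2}{1-\delta^{2/p^*}}\,,\quad
0<\delta<1\,,\qquad C_p(1)=p^*-1\,.
\end{equation}

\begin{theorem}\label{th:main}
Let $0<\delta\leq1$, and let the symbol in {\rm(\ref{eq:M})} satisfy
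$\|M\|_\infty\leq\delta$. Then for $1<p<\infty$ the operator $\M$ extends to
$L^p(\Rd)$, and
\begin{equation}\label{eq:strong}
\|\M f\|_p\leq C_p(\delta)\|f\|_p\,.
\end{equation}
Furthermore, for $f\in L^1\cap L^2$ and $\lambda>0$,
\begin{equation}\label{eq:weak}
\lambda\,|\{|\M f|>\lambda\}|\leq(1+\delta)\|f\|_1\,.
\end{equation}
\end{theorem}

Since $\|M\|_\infty\leq1$, the theorem applies to every L\'evy multiplier.
The function $C_p$ is continuous and strictly increasing on $(0,1]$, see
Lemma~\ref{l:C}. Thus $\delta=1$ gives the results of \cite{BB} and
\cite{BHV} quoted above, and both are improved whenever $\|M\|_\infty<1$. We
have $C_2(\delta)=\delta$ and, for $\delta<1$,
\begin{equation}\label{eq:size}
\delta\,(p^*-1)\leq C_p(\delta)\leq
\frac{1-\delta^2}{\log\delta^{-2}}\,(p^*-1)\,.
\end{equation}
The right-hand side gives the asymptotics of $C_p(\delta)$ as $p^*\to\infty$.

To discuss optimality, fix any $d\geq1$, and let $K_p(\delta)$ be the
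supremum of the $L^p(\Rd)$ norms of the multipliers (\ref{eq:M}) with
$\|M\|_\infty\leq\delta$.

\begin{theorem}\label{th:opt}
If $\delta=1$, or $\delta^{-2}\geq4$ is a prime power, then
$K_p(\delta)=C_p(\delta)$ for all $1<p<\infty$. For arbitrary $0<\delta\leq1$
and $1<p<\infty$,
\[
K_p(\delta)\leq C_p(\delta)\leq1.1\,K_p(\delta)\,,
\]
and $C_p(\delta)/K_p(\delta)\to1$ uniformly in $p$, both as $\delta\to0$ and
as $\delta\to1$.
\end{theorem}

We have not determined $K_p(\delta)$ exactly for the remaining values of
$\delta$. The arithmetic condition disappears if $V$ and $\phi$ may depend on
the position, a case left for further study in \cite{BB}. Let $(E,m)$ be a
$\sigma$-finite measure space. Let $\nu(x,dy)\geq0$ be a kernel on $E$ such
that $\sup_x\nu(x,E)<\infty$ and the measure $m(dx)\nu(x,dy)$ is symmetric.
For $\phi:E\times E\to\C$ with $|\phi|\leq1$ put
\begin{equation}\label{eq:L}
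L_\phi u(x)=\int_E[u(x)-u(y)]\phi(x,y)\nu(x,dy)\,,\qquad L=L_1\,.
\end{equation}
The bound on the symbol is now replaced by the condition
\begin{equation}\label{eq:L2}
\|L_\phi u\|_2\leq\delta\|Lu\|_2\,,\quad u\in L^2(m)\,.
\end{equation}

\begin{theorem}\label{th:inh}
Assume {\rm(\ref{eq:L2})} with $0<\delta\leq1$. The operators
$\M_\eps=L_\phi(\eps+L)^{-1}$, $\eps>0$, satisfy {\rm(\ref{eq:weak})} on
$(E,m)$, and they satisfy {\rm(\ref{eq:strong})} for $1<p\leq2$. If $\phi$ is
symmetric and $L_\phi$ commutes with $L$, then {\rm(\ref{eq:strong})} holds
for all $1<p<\infty$. In each of these statements the constant is the best
possible, for every $\delta$ and $p$.
\end{theorem}

The upper bounds are proved without martingales. We use the decomposition of
Br\'ezis and Strauss \cite{BS}, also known as partial balayage or, for random
walks, as the divisible sandpile \cite{LP}. It was applied to Riesz
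transforms by Ouyang, Spector and Stockdale \cite{OSS}. Its use for jump
operators, through the estimate of $L_\phi u$ on the zero set of $u$, appears
in \cite{BHV}. Theorem~3.4(ii) of that paper also contains a weak type
constant depending on the $L^2$ norm. In our setting it reads
$\inf_{0<t<1}\{t^{-1}+\delta^2t(1-t)^{-2}\}$, which is at least $1+2\delta$.

The main new ingredient is the function $U_t$ defined in (\ref{eq:U}). As
$\delta\to1$ it tends, up to sign and scaling, to the function of Burkholder
and \v Sver\'ak, whose integral is estimated in \cite{A} by a truncation of
obstacle type. The passage from that function to $L^p$ by integration over
the levels $t$ is due to Baernstein and Montgomery-Smith \cite{BM}. Our
extremal multipliers are built from Gauss sums, placed on widely separated
scales in the manner of Bourgain \cite{Bo} and \cite{GMS}.

All functions below are measurable and may be complex-valued. We write
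$\|\cdot\|_p$ for the norm of $L^p$ on the measure space under discussion,
and $s_+=\max(s,0)$.

Section~\ref{s:main} contains the proof of Theorem~\ref{th:main} and of the
estimates in Theorem~\ref{th:inh}. In Section~\ref{s:opt} we prove
Theorem~\ref{th:opt} and the optimality in Theorem~\ref{th:inh}. In
Section~\ref{s:misc} we allow a Gaussian part in the symbol and give two
examples. One of them shows that (\ref{eq:weak}) is optimal on $\Rd$ when
$1/\delta$ is an integer.

\section{Proof of Theorem~\ref{th:main}}\label{s:main}
We start in the setting of Theorem~\ref{th:inh}, which includes finite L\'evy
measures. The case $\delta=1$ follows from the others on replacing $\phi$ by
$\theta\phi$ and letting $\theta\uparrow1$. We therefore assume that
\[
N=\delta^{-2}>1\,.
\]
Multiplying $\nu$ and $\eps$ by the same constant does not change $\M_\eps$,
so we may also assume that $\nu(x,E)\leq1$. Then $P=I-L$ is a symmetric
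Markov operator. In particular, it is a contraction on each $L^r$,
$1\leq r\leq\infty$, and
\[
|Pu|\leq P|u|\,,\qquad \int_E P|u|\,dm=\int_E|u|\,dm\,.
\]
The operators $L_\phi$ and $(\eps+L)^{-1}=\sum_{k\geq0}(1+\eps)^{-k-1}P^k$
are bounded on each $L^r$, hence so is $\M_\eps$. Since $L$ is self-adjoint
and nonnegative, (\ref{eq:L2}) gives
\begin{equation}\label{eq:two}
N\|\M_\eps f\|_2^2\leq\|f\|_2^2\,,\quad f\in L^2\,.
\end{equation}
This is (\ref{eq:strong}) for $p=2$.

For bounded generators the Br\'ezis--Strauss decomposition has a short proof,
which we include.

\begin{lemma}\label{l:dec}
Let $f\in L^2$ and $t>0$. There is $u\in L^2$ such that
\[
h=f-(\eps+L)u\,,\qquad \Omega=\{u\neq0\}\,,\qquad w=P|u|
\]
have the following properties:
\begin{enumerate}
\item[\rm(i)] $m(\Omega)<\infty$, $|h|\leq t$ on $E$, and $|h|=t$ on $\Omega$;
\item[\rm(ii)] $|f-h|\leq w$ and $|\M_\eps f-\M_\eps h|\leq w$ on
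$E\setminus\Omega$;
\item[\rm(iii)] $\int_{E\setminus\Omega}w\,dm\leq\int_\Omega(|f|-t)\,dm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the nearest point projection of $\C$ onto the disc
$\{|z|\leq t\}$. The map $z\mapsto z-\Pi(z)$ is $1$-Lipschitz, and
$|z-\Pi(z)|=(|z|-t)_+$. By the contraction principle in $L^2$, the equation
\[
(1+\eps)u=f+Pu-\Pi(f+Pu)
\]
has a solution. For this $u$ we have $h=\Pi(f+Pu)$ and
$\Omega=\{|f+Pu|>t\}$, which gives (i). At the zeros of $u$,
\[
f-h=-Pu\,,\qquad
\M_\eps f-\M_\eps h=L_\phi u=-\int_Eu(y)\phi(\cdot,y)\nu(\cdot,dy)\,,
\]
and (ii) follows. By (i), $u$ is integrable, hence so is $w$. On $\Omega$ we
have $|u|\leq|f+Pu|-t\leq|f|+w-t$. Therefore
\[
\int_Ew\,dm=\int_\Omega|u|\,dm\leq\int_\Omega(|f|-t)\,dm+\int_\Omega w\,dm\,,
\]
which is (iii).
\end{proof}

For $s\geq0$ and $t>0$ let
\begin{equation}\label{eq:Phi}
\Phi_t(s)=s^2-(s-t)_+^2=\max_{0\leq r\leq t}\,(2rs-r^2)\,.
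\end{equation}
We define
\begin{equation}\label{eq:U}
U_t(x,y)=\frac{\Phi_t(x+Ny)-N\Phi_t(x+y)}{N-1}\,,\quad x,y\geq0\,.
\end{equation}
The next lemma provides one estimate of $U_t$ for use on $\Omega$, and one
for use on its complement.

\begin{lemma}\label{l:U}
For all $x,y\geq0$,
\begin{equation}\label{eq:Uin}
U_t(x,y)\leq t^2-2tx\,.
\end{equation}
If, in addition, $0\leq a\leq t$, $b\geq0$, $w\geq0$, $x\geq a-w$ and
$y\leq b+w$, then
\begin{equation}\label{eq:Uout}
U_t(x,y)\leq Nb^2-a^2+2tw\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $a\in[0,t]$. Write the point at which the maximum in (\ref{eq:Phi}) is
attained for $s=x+Ny$ as $a+c$. Both $a+c$ and $a+c/N$ belong to $[0,t]$, so
\begin{align*}
\Phi_t(x+Ny)&=2(a+c)(x+Ny)-(a+c)^2\,,\\
\Phi_t(x+y)&\geq2(a+c/N)(x+y)-(a+c/N)^2\,.
\end{align*}
Substituting in (\ref{eq:U}) we get
\[
U_t(x,y)\leq(a^2-2ax)+(2cy-c^2/N)\,.
\]
If $a=t$, then $c\leq0$, and we obtain (\ref{eq:Uin}). Under the assumptions
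of (\ref{eq:Uout}) we have $a^2-2ax\leq-a^2+2aw$ and
\[
2cy-c^2/N\leq2c_+(b+w)-c_+^2/N\leq Nb^2+2c_+w\,.
\]
Since $a+c_+\leq t$, this proves (\ref{eq:Uout}).
\end{proof}

\begin{lemma}\label{l:key}
If $f\in L^2$, $g=\M_\eps f$ and $t>0$, then
\begin{equation}\label{eq:key}
\int_E\Phi_t(|f|+N|g|)\,dm\leq N\int_E\Phi_t(|f|+|g|)\,dm\,.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are finite, because $0\leq\Phi_t(s)\leq s^2$. We use the notation
of Lemma~\ref{l:dec}. By (i) and (\ref{eq:Uin}),
\[
U_t(|f|,|g|)\leq-|h|^2-2t(|f|-t)\quad\mbox{on }\Omega\,.
\]
By (i), (ii) and (\ref{eq:Uout}), with $a=|h|$ and $b=|\M_\eps h|$,
\[
U_t(|f|,|g|)\leq N|\M_\eps h|^2-|h|^2+2tw\quad\mbox{on }E\setminus\Omega\,.
\]
We integrate, and apply (iii) and (\ref{eq:two}):
\[
\int_EU_t(|f|,|g|)\,dm\leq N\|\M_\eps h\|_2^2-\|h\|_2^2\leq0\,.\qedhere
\]
\end{proof}

Let $1<p<2$, $f\in L^p\cap L^2$ and $g=\M_\eps f$. Recall that $g\in L^p$. We
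have
\[
\int_0^\infty\Phi_t(s)\,t^{p-3}dt
=\Big(\frac2{p-1}-\frac1p+\frac1{2-p}\Big)s^p\,,\quad s\geq0\,.
\]
Thus (\ref{eq:key}) and Tonelli's theorem yield
\begin{equation}\label{eq:mod}
\int_E(|f|+N|g|)^p\,dm\leq N\int_E(|f|+|g|)^p\,dm\,.
\end{equation}
Consider
\[
H(X,Y)=(X^{1/p}+NY^{1/p})^p-N(X^{1/p}+Y^{1/p})^p\,,\quad X,Y\geq0\,.
\]
This function is continuous and homogeneous of degree one. Since $0<p-1<1$,
the derivative
\[
\frac{\partial H}{\partial Y}(1,Y)
=N\left[(N+Y^{-1/p})^{p-1}-(1+Y^{-1/p})^{p-1}\right]
\]
increases with $Y$, and so $H$ is convex. By Jensen's inequality for
homogeneous convex functions and (\ref{eq:mod}),
\[
H(\|f\|_p^p,\|g\|_p^p)\leq\int_EH(|f|^p,|g|^p)\,dm\leq0\,.
\]
In other words, $\|f\|_p+N\|g\|_p\leq N^{1/p}(\|f\|_p+\|g\|_p)$. This is
(\ref{eq:strong}) for $\M_\eps$, because
\begin{equation}\label{eq:CN}
C_p(\delta)=\frac{N^{1/p}-1}{N-N^{1/p}}\,,\quad1<p\leq2\,.
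\end{equation}
If $\phi$ is symmetric and $L_\phi$ commutes with $L$, then $\M_\eps$ is its
own transpose for the pairing $\int fg\,dm$. Its norms on $L^p$ and $L^q$ are
then equal, and (\ref{eq:strong}) follows for $p>2$.

We turn to the weak type. Since $\Phi_t'(s)=2\min(s,t)$ is nondecreasing, we
have $\partial_xU_t\geq-2t$ and $\partial_yU_t\geq0$. Also $U_t(0,0)=0$ and
\[
U_t(0,\delta t)=\frac{(2t^2/\delta-t^2)-t^2}{\delta^{-2}-1}
=\frac{2\delta t^2}{1+\delta}\,.
\]
Consequently,
\[
U_t(x,y)\geq\frac{2\delta t^2}{1+\delta}\,\ind_{\{y>\delta t\}}-2tx\,.
\]
Lemma~\ref{l:key} with $t=\lambda/\delta$ now gives (\ref{eq:weak}) for
$\M_\eps$. The estimates of Theorem~\ref{th:inh} are proved.

To reach infinite L\'evy measures it is not enough to discard the small
jumps, because doing so may increase the supremum of the symbol. We
compensate for this by adding jumps which contribute only to the denominator.

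\begin{lemma}\label{l:app}
Let $V_n$ be finite symmetric measures on $\Rd$, let $\phi_n$ be even with
$|\phi_n|\leq1$, and let $\psi^n_\phi$, $\psi^n$ be the corresponding
numerators and denominators in {\rm(\ref{eq:M})}. Suppose that
$\psi^n_\phi\to\Psi_\phi$ and $\psi^n\to\Psi$ pointwise, that $\Psi>0$ almost
everywhere, and that
\begin{equation}\label{eq:app}
|\psi^n_\phi(\xi)|\leq\delta\psi^n(\xi)+\eta_n|\xi|^2\,,\quad\xi\in\Rd\,,
\end{equation}
where $0<\eta_n\to0$. Then the multiplier $\M$ with symbol $\Psi_\phi/\Psi$
satisfies {\rm(\ref{eq:weak})}, and {\rm(\ref{eq:strong})} for $1<p<\infty$.
\end{lemma}

\begin{proof}
Let $B_n=2V_n(\Rd)+1$, so that $|\psi^n_\phi|\leq B_n$. For a suitable
multiple $W_n$ of a centered Gaussian measure,
\[
\sigma_n(\xi):=\int_\Rd(1-\cos\xi\cdot z)W_n(dz)
=\frac{2B_n}{\delta}\left(1-e^{-\eta_n|\xi|^2/B_n}\right).
\]
We have $\min(B_n,\eta_n|\xi|^2)\leq\delta\sigma_n(\xi)\leq2\eta_n|\xi|^2$.
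Hence $\sigma_n\to0$ pointwise, and
$|\psi^n_\phi|\leq\delta(\psi^n+\sigma_n)$.

Consider (\ref{eq:L}) on $\Rd$ with the jump measure $V_n+W_n$, modulated by
an even density of $\phi_nV_n$ with respect to $V_n+W_n$. The operators
$L_\phi$ and $L$ have the symbols $\psi^n_\phi$ and $\psi^n+\sigma_n$, so
they commute and satisfy (\ref{eq:L2}). Thus (\ref{eq:strong}) and
(\ref{eq:weak}) hold for the multipliers $\M^n$ with symbols
$\psi^n_\phi/(n^{-1}+\psi^n+\sigma_n)$. These symbols converge boundedly
almost everywhere to $\Psi_\phi/\Psi$. For $f\in L^2$ it follows that
$\M^nf\to\M f$ in $L^2$, hence almost everywhere along a subsequence. Fatou's
lemma and the density of $L^p\cap L^2$ in $L^p$ complete the proof.
\end{proof}

Under the assumptions of Theorem~\ref{th:main} we have
$|\psi_\phi|\leq\delta\psi$ everywhere, by continuity. Let $V_n$ be the
restriction of $V$ to $\{|z|>1/n\}$, and let $\phi_n=\phi$. Both
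$|\psi-\psi^n|$ and $|\psi_\phi-\psi^n_\phi|$ are at most
$\frac12|\xi|^2\int_{|z|\leq1/n}|z|^2V(dz)$. Therefore Lemma~\ref{l:app}
applies, and Theorem~\ref{th:main} is proved. \qed

\medskip
We close the section with the properties of $C_p$ used in the Introduction.
Let $\ell(\tau)=\coth\tau-1/\tau$ be the logarithmic derivative of
$(\sinh\tau)/\tau$. It increases from $0$ to $1$ on $(0,\infty)$.

\begin{lemma}\label{l:C}
The function $\Gamma(\tau)=e^\tau C_p(e^{-\tau})$ is continuous on
$[0,\infty)$, and $0\leq(\log\Gamma)'\leq\ell$. In particular, $C_p$ is
strictly increasing and {\rm(\ref{eq:size})} holds.
\end{lemma}

\begin{proof}
Put $\beta=1/p^*$ and $\alpha=1-\beta\geq\beta$. Then
$\Gamma(\tau)=\sinh(\alpha\tau)/\sinh(\beta\tau)$, which tends to
$\alpha/\beta=p^*-1$ as $\tau\to0$. Furthermore,
\[
(\log\Gamma)'(\tau)=\alpha\ell(\alpha\tau)-\beta\ell(\beta\tau)
\in[0,\ell(\tau)]\,.
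\]
Since $\ell<1$, the function $e^{-\tau}\Gamma(\tau)$ is strictly decreasing.
Integration over $(0,\tau)$ gives (\ref{eq:size}).
\end{proof}

\section{Proof of Theorem~\ref{th:opt}}\label{s:opt}
We first construct examples on finite sets, and then move the translation
invariant ones to $\Rd$. By duality it suffices to consider $1<p\leq2$.

Let $(S,\pi)$ be a finite probability space, and let $E=S^n$ carry the
product measure $m$. We denote by $\ex_j$ the integration in the $j$-th
variable. For $j=1,\ldots,n$ let $\phi_j$ be a symmetric function on
$S\times S$ with $|\phi_j|\leq1$, and let
\[
T_jv(s)=\sum_{s'\in S}[v(s)-v(s')]\phi_j(s,s')\pi(s')\,.
\]
On $E$ we let $T_j$ act in the $j$-th variable. For $R>1$ the operators
\begin{equation}\label{eq:prod}
L=\sum_{j=1}^nR^j(I-\ex_j)\,,\qquad L_\phi=\sum_{j=1}^nR^jT_j
\end{equation}
are of the form (\ref{eq:L}), with symmetric $\phi$.

\begin{lemma}\label{l:prod}
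Suppose that each $T_j$ has norm at most $\delta$ on $L^2(S)$. Then the
operators {\rm(\ref{eq:prod})} commute and satisfy {\rm(\ref{eq:L2})}. If
$d_j$ depends only on $s_1,\ldots,s_j$, $\ex_jd_j=0$, and
$u=\sum_jR^{-j}d_j$, then
\[
Lu\to\sum_{j=1}^nd_j\,,\qquad L_\phi u\to\sum_{j=1}^nT_jd_j\qquad
\mbox{as }R\to\infty\,.
\]
\end{lemma}

\begin{proof}
We have $T_j\ex_j=0$ and, by symmetry, $\ex_jT_j=0$. The space $L^2(E)$ is
the orthogonal sum of the ranges of the projections
$\prod_{j\in J}(I-\ex_j)\prod_{j\notin J}\ex_j$, where
$J\subset\{1,\ldots,n\}$. On such a range $L$ is the scalar
$\sum_{j\in J}R^j$. The operator $L_\phi$ preserves the range, and its norm
there is at most $\delta\sum_{j\in J}R^j$. This proves the first assertion.
The second follows from $Ld_j=R^jd_j+O(R^{j-1})$ and
$L_\phi d_j=R^jT_jd_j+O(R^{j-1})$.
\end{proof}

Let $N=\delta^{-2}>1$. We take all $T_j$ equal to one operator $T$ of norm
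$\delta$ on $L^2(S)$. We require a point $0\in S$ such that
\begin{equation}\label{eq:block}
\pi(0)=1/N\,,\qquad |Te|=\ind_{S\setminus\{0\}}\,,\quad\mbox{where }
e=N\ind_{\{0\}}-1\,.
\end{equation}
There are two ways to arrange this.

\smallskip\noindent
(a) For any real $N>1$ let $S=\{-1,0,1\}$, $\pi(\pm1)=(1-1/N)/2$, and
$\phi_j(s,s')=s+s'$ for $s\neq s'$. The values on the diagonal play no role.
With $\chi(s)=s$ we compute $Te=-\chi$ and $T\chi=-e/N$. Thus $T^2=1/N$ on
the functions of mean zero. As $T$ is self-adjoint and annihilates constants,
its norm is $\delta$.

\smallskip\noindent
(b) If $N\geq4$ is a prime power, let $S$ be the field with $N$ elements, and
let $\pi$ be uniform. The group $S^\times/\{\pm1\}$ is nontrivial, so there
is a nontrivial multiplicative character $\chi$ with $\chi(-1)=1$. We put
$\chi(0)=0$ and $\phi_j(s,s')=\chi(s-s')$. Since $\chi$ has sum zero,
\[
Tv(s)=-\frac1N\sum_{s'\in S}\chi(s-s')v(s')\,,\qquad Te=-\chi\,.
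\]
The additive characters diagonalize $T$. The nonzero eigenvalues are Gauss
sums divided by $-N$, and so they have modulus $N^{-1/2}=\delta$.

\smallskip
In both cases we put $\rho=N^{1/p}$, $\gamma=(\rho-1)/(N-1)\in(0,1)$, and
\[
d_j=\gamma\rho^{j-1}\ind_{\{s_1=\cdots=s_{j-1}=0\}}\,e(s_j)\,.
\]
By induction, $1+d_1+\cdots+d_j=\rho^j$ on $\{s_1=\cdots=s_j=0\}$. Let $A_k$
be the set of points whose first nonzero coordinate is $s_k$. By
(\ref{eq:block}),
\[
1+\sum_jd_j=(1-\gamma)\rho^{k-1}\,,\qquad
\Big|\sum_jT_jd_j\Big|=\gamma\rho^{k-1}\qquad\mbox{on }A_k\,.
\]
We have $m(A_k)\rho^{(k-1)p}=1-1/N$. The remaining point $(0,\ldots,0)$ has
measure $\rho^{-np}$. With $c_n=[n(1-1/N)]^{1/p}$ we obtain
\[
\Big\|\sum_jT_jd_j\Big\|_p=\gamma c_n\,,\qquad
\Big\|\sum_jd_j\Big\|_p\leq(1-\gamma)c_n+2\,.
\]
By (\ref{eq:CN}), $\gamma/(1-\gamma)=C_p(\delta)$. Taking first $n$ and then
$R$ large, we conclude that for the operators (\ref{eq:prod}),
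\begin{equation}\label{eq:sup}
\sup\,\|L_\phi u\|_p/\|Lu\|_p\geq C_p(\delta)\,.
\end{equation}

\noindent
(c) For $\delta=1$ we take $S=\Z/2\Z$ with uniform $\pi$, and constant
$\phi_j=\pm1$. Then $\sum T_jd_j$ is a transform of a dyadic martingale by a
deterministic sequence of signs. The best $L^p$ constant for such transforms
is $p^*-1$ (\cite{Bu}, \cite{Ma}). So (\ref{eq:sup}) holds in this case too,
the supremum being also taken over the signs.

\smallskip
On a finite set (\ref{eq:L2}) implies that $\M_\eps Lu\to L_\phi u$ as
$\eps\to0$. Hence (a) and (c) show that $C_p(\delta)$ is optimal in
Theorem~\ref{th:inh} for every $\delta$, even for commuting operators and
real symmetric $\phi$.

In (b) and (c) the operators (\ref{eq:prod}) are convolutions on a group of
the form $(\Z/r\Z)^D$. We now transfer them to $\Rd$, keeping control of the
symbol at all real frequencies.

\begin{lemma}\label{l:tr}
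Let $G=(\Z/r\Z)^D$. Let $\nu$ be a symmetric measure on $G\setminus\{0\}$
whose support generates $G$, and let $\phi$ be even, $|\phi|\leq1$. Suppose
that the corresponding convolution operators $L$, $L_\phi$ satisfy
{\rm(\ref{eq:L2})}. For all $d\geq1$ and $0<\theta<1$ there is a multiplier
{\rm(\ref{eq:M})} with $\|M\|_\infty\leq\delta$ whose norm on $L^p(\Rd)$ is at
least $\theta\|L_\phi u\|_p/\|Lu\|_p$ for every nonconstant $u$ on $G$.
\end{lemma}

\begin{proof}
Choose a finitely supported symmetric measure $\tilde\nu$ on $\Z^D$ which
projects onto $\nu$. Let $\tilde\phi$ be the periodic extension of
$\theta\phi$, where $\phi(0)=0$. Denote the resulting numerator and
denominator by $\tilde\psi_\phi$ and $\tilde\psi$. They are functions on the
torus $(\R/2\pi\Z)^D$.

The zeros of $\omega(\xi)=2\sum_{j=1}^D(1-\cos r\xi_j)$ correspond to the
characters of $G$. At each of them other than $\xi=0$ we have $\tilde\psi>0$
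and $|\tilde\psi_\phi|\leq\theta\delta\tilde\psi$, hence
$|\tilde\psi_\phi|\leq\delta\tilde\psi$ in a neighborhood. Near $\xi=0$ we
have $\tilde\psi_\phi=O(|\xi|^2)=O(\omega)$. Outside these neighborhoods
$\omega$ has a positive lower bound. Therefore, if $\Lambda$ is large enough,
\[
|\tilde\psi_\phi|\leq\delta(\tilde\psi+\Lambda\omega)\quad
\mbox{on the whole torus.}
\]
We add to $\tilde\nu$ the mass $\Lambda$ at each of the points
$(\pm r,0,\ldots,0),\ldots,(0,\ldots,0,\pm r)$. This keeps the numerator and
changes the denominator to $\tilde\psi+\Lambda\omega$. Let $\tilde L$ and
$\tilde L_\phi$ be the operators on $\Z^D$ given by the enlarged measure.

Take an injective homomorphism $\iota:\Z^D\to\Rd$, and use it to carry the
enlarged measure and $\tilde\phi$ to $\Rd$. For $\xi\in\Rd$ the map
$k\mapsto e^{i\xi\cdot\iota(k)}$ is a character of $\Z^D$. Hence the
resulting multiplier $\M$ has $\|M\|_\infty\leq\delta$.

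Let $Q_n=\{1,\ldots,nr\}^D$. We regard functions on $G$ as periodic functions
on $\Z^D$, and put $u_n=u\ind_{Q_n}$. The added jumps do not affect periodic
functions. Thus $\tilde Lu_n=(Lu)\ind_{Q_n}$ and
$\tilde L_\phi u_n=\theta(L_\phi u)\ind_{Q_n}$, except at $O(n^{D-1})$
points, where all the values are bounded uniformly in $n$. For a ball
$B\subset\Rd$ we have
\begin{equation}\label{eq:fn}
\M f_n=\sum_k\tilde L_\phi u_n(k)\ind_{\iota(k)+B}\,,\quad\mbox{where}\quad
f_n=\sum_k\tilde Lu_n(k)\ind_{\iota(k)+B}\,,
\end{equation}
because $M\psi=\psi_\phi$. For each $n$ we choose $B$ so small that the
finitely many balls involved, together with those indexed by $Q_n$, are
disjoint. Then $\|\M f_n\|_p/\|f_n\|_p\to\theta\|L_\phi u\|_p/\|Lu\|_p$.
\end{proof}

By (\ref{eq:sup}), Lemma~\ref{l:tr} and Theorem~\ref{th:main}, we have
$K_p(\delta)=C_p(\delta)$ whenever $\delta^{-2}$ belongs to the set
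\[
\mathcal N=\{1,4,5,7,8,9,11,13,16,17,19,23,25,\ldots\}
\]
consisting of $1$ and the prime powers $\geq4$.

For general $N=\delta^{-2}=e^{2\tau}$ let $N_0=\delta_0^{-2}=e^{2\tau_0}$ be
the largest element of $\mathcal N$ not exceeding $N$. Multiplying $\phi$ by
$\delta/\delta_0$ we see that $K_p(\delta)\geq(\delta/\delta_0)C_p(\delta_0)$.
By Lemma~\ref{l:C},
\begin{equation}\label{eq:gap}
1\leq\frac{C_p(\delta)}{K_p(\delta)}\leq\frac{\Gamma(\tau)}{\Gamma(\tau_0)}
\leq\exp\int_{\tau_0}^\tau\ell(s)\,ds\leq(N/N_0)^{1/2}\,.
\end{equation}
If $N<4$, the exponential is at most $\sinh(\log2)/\log2<1.09$. If
$4\leq N<25$, then $N/N_0<7/5$ and $\ell(s)\leq\ell(\log5)<1/2$, so it is at
most $(7/5)^{1/4}<1.09$. If $N\geq25$, we use Nagura's theorem \cite{Na}: for
every integer $k\geq25$ there is a prime in $(k,6k/5]$. It gives
$(N/N_0)^{1/2}\leq(6/5)^{1/2}<1.1$. Finally, $N/N_0\to1$ as $N\to1$, and, by
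the prime number theorem, also as $N\to\infty$. This proves
Theorem~\ref{th:opt}. \qed

\medskip
It remains to show that $1+\delta$ is optimal in Theorem~\ref{th:inh}. Let
$0<\eta<\delta^2/4$ and $\beta=(\delta^2-4\eta)^{1/2}$. We take
$E=\{o,+,-,\infty\}$ with
\[
m(o)=\eta\,,\qquad m(\pm)=1/2\,,\qquad m(\infty)=1/\eta\,.
\]
The nonzero jump rates are
\[
\nu(o,\pm)=1/2\,,\quad\nu(\pm,o)=\eta\,,\quad\nu(\pm,\infty)=1\,,\quad
\nu(\infty,\pm)=\eta/2\,,
\]
and $\phi$ is symmetric, with $\phi(o,\pm)=\mp1$ and
$\phi(\infty,\pm)=\pm\beta$. Up to an additive constant, every function on
$E$ has the form $u(o)=a$, $u(\pm)=\pm c$, $u(\infty)=-b$. The values of $Lu$
and $L_\phi u$ at $o$, $\pm$, $\infty$ are, respectively,
\begin{align*}
Lu&=\big(a,\ \ b-\eta a\pm(1+\eta)c,\ \ -\eta b\big)\,,\\
L_\phi u&=\big(c,\ \ \pm(\eta a+\beta b)+(\beta-\eta)c,\ \ -\eta\beta c\big)\,.
\end{align*}
We write $\eta a+\beta b=\beta(b-\eta a)+(1+\beta)\eta a$ and use the Schwarz
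inequality:
\begin{align*}
\|L_\phi u\|_2^2
&=|\eta a+\beta b|^2+\big[\eta+(\beta-\eta)^2+\eta\beta^2\big]|c|^2\\
&\leq(\beta^2+4\eta)\big(|b-\eta a|^2+\eta|a|^2+|c|^2\big)
\leq\delta^2\|Lu\|_2^2\,.
\end{align*}
Let $f=\eta^{-1}\ind_{\{o\}}$. Then $\|f\|_1=1$, and the mean $\bar f$ of $f$
is at most $\eta$. As $\eps\to0$ we have $\M_\eps f\to L_\phi u$, where
$Lu=f-\bar f$. For this $u$ we find $c=0$, $\eta a=1-\eta\bar f$ and
$b=\eta a-\bar f$. Letting $\eta\to0$ we get $|L_\phi u|\to1+\delta$ on the
set $\{+,-\}$, which has measure one. The proof of Theorem~\ref{th:inh} is
complete. \qed

\section{Miscellanea}\label{s:misc}
Theorem~\ref{th:main} also holds for the symbols with a Gaussian part
considered in \cite{BBB}. Let $\mu\neq0$ be a finite symmetric measure on the
unit sphere, and let $\varphi$ be even, $|\varphi|\leq1$. Put
\[
Q_\varphi(\xi)=\frac12\int(\xi\cdot\zeta)^2\varphi(\zeta)\mu(d\zeta)\,,\qquad
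Q=Q_1\,,\qquad M=\frac{\psi_\phi+Q_\varphi}{\psi+Q}\,,
\]
where now $V=0$ is allowed. Suppose that $\|M\|_\infty\leq\delta$. We will
verify the assumptions of Lemma~\ref{l:app}.

We replace the Gaussian part by jumps spread over many scales. Namely, in
polar coordinates we take the finite measure $n^{-1}r^{-3}dr\,\mu(d\zeta)$ on
$\{e^{-2n}<r<e^{-n}\}$, modulated by $\varphi(\zeta)$. Its numerator is
\[
Q^n_\varphi(\xi)=\frac12\int(\xi\cdot\zeta)^2\kappa_n(|\xi\cdot\zeta|)
\varphi(\zeta)\mu(d\zeta)\,,\qquad
\kappa_n(s)=\frac1n\int_{e^{-2n}}^{e^{-n}}\frac{2(1-\cos rs)}{(rs)^2}\,
\frac{dr}r\,,
\]
and its denominator is $Q^n=Q^n_1$. We have
$0\leq1-\kappa_n(s)\leq\min(1,e^{-2n}s^2)$, so $Q^n_\varphi\to Q_\varphi$ and
$Q^n\to Q$ pointwise. A change of variable gives
$|\kappa_n(as)-\kappa_n(s)|\leq|\log a|/n$ for $0<a\leq1$. Write
$\kappa=\kappa_n(|\xi|)$. Since $a^2|\log a|\leq1$, both
$Q^n_\varphi-\kappa Q_\varphi$ and $Q^n-\kappa Q$ are $O(|\xi|^2/n)$,
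uniformly in $\xi$. Next,
\[
|\psi_\phi+\kappa Q_\varphi|\leq\kappa\delta(\psi+Q)+(1-\kappa)\psi
\leq\delta(\psi+\kappa Q)+(1-\kappa)\psi\,.
\]
The function $\psi$ is locally bounded and is $o(|\xi|^2)$ at infinity. Hence
$(1-\kappa)\psi/|\xi|^2\to0$ uniformly as $n\to\infty$. Adding the
restriction of $V$ to $\{|z|>1/n\}$, as in Section~\ref{s:main}, we obtain
(\ref{eq:app}). Thus (\ref{eq:strong}) and (\ref{eq:weak}) hold for this
symbol.

\begin{example}
Cancellation of $\phi$ alone can give a gain independent of the dimension.
Let $d\geq2$, and let $V(dz)=|z|^{-d-1}dz$, which corresponds to the Cauchy
process. Let $\phi$ be even, homogeneous of degree zero and bounded by $1$,
with mean zero on the unit sphere. If $Z$ is a standard Gaussian vector and
$|\xi|=1$, then for every constant $b$,
\[
M(\xi)=\frac{\ex\big[(|\xi\cdot Z|-b)\phi(Z)\big]}{\ex|\xi\cdot Z|}\,.
\]
We take the median $b=0.674\ldots$ of $|Z_1|$, and get
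$\|M\|_\infty\leq2e^{-b^2/2}-1<3/5$. By Theorem~\ref{th:main} and
(\ref{eq:size}),
\[
\|\M f\|_p\leq0.63\,(p^*-1)\|f\|_p\,,\quad1<p<\infty\,,
\]
and the weak type $(1,1)$ constant is at most $8/5$.
\end{example}

\begin{example}
We show that (\ref{eq:weak}) is optimal on $\Rd$, $d\geq1$, when $\delta=1/k$
and $k=1,2,\ldots$. Let $r>k$ be a prime. In $G=(\Z/r\Z)^2$ choose $k+1$
distinct lines through the origin, and let $\ex_0,\ldots,\ex_k$ be the
averaging operators along them. With $\zeta=e^{2\pi i/(k+1)}$ put
\[
L=\sum_{j=0}^k(I-\ex_j)\,,\qquad
L_\phi=\sum_{j=0}^k\zeta^j(I-\ex_j)=-\sum_{j=0}^k\zeta^j\ex_j\,.
\]
A nontrivial character of $G$ is constant on at most one of the lines. The
ratio of the eigenvalues of $L_\phi$ and $L$ is $-\zeta^j/k$ if this happens
for the $j$-th line, and it is $0$ if it happens for none. So (\ref{eq:L2})
holds. If $Lu=\ind_{\{0\}}-r^{-2}$, then
$L_\phi u=-k^{-1}\sum_j\zeta^j\ex_j\ind_{\{0\}}$, which has modulus $1/(kr)$
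at $(k+1)(r-1)$ points.

Let $\M$ and $f_n$ be as in (\ref{eq:fn}). Let $A_n$ be the union of the
balls indexed by $Q_n$, and put $F_n=f_n+r^{-2}\ind_{A_n}$. We measure volume
in units of $n^2|B|$, so that $|A_n|=r^2$ and $\|F_n\|_1\to1$. By Chebyshev's
inequality in $L^2$, the set where $|\M(r^{-2}\ind_{A_n})|\geq r^{-5/4}$ has
measure at most $r^{1/2}$. For large $r$ the weak type constant of $\M$ is
therefore at least
\[
\Big(\frac{\theta}{kr}-r^{-5/4}\Big)\big((k+1)(r-1)-r^{1/2}\big)\,.
\]
This tends to $1+1/k$ as $r\to\infty$ and $\theta\to1$.
\end{example}

If the prime power $N$ is congruent to $1$ modulo $4$, the quadratic
character may be used in construction (b). For such $N$ the constant
$C_p(N^{-1/2})$ is thus optimal already for real $\phi$. The three-point
construction (a) works for every real $N>1$, but we know no translation
invariant substitute for it. Whether $K_p(\delta)=C_p(\delta)$ for all
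$\delta$ remains open, the possible discrepancy being limited by
(\ref{eq:gap}).

\end{document}
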